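# Languages, processes and lattices have the same identities for least and greatest fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ésik proved that word languages, tree languages and processes modulo simulation satisfy the same identities in composition, sum and the least fixed point operation. We extend this theorem to arbitrarily nested least and greatest fixed points. The models become languages of countable words, languages of infinite trees, and processes modulo fair simulation. Their common identities are those of monotone functions on complete lattices. We axiomatize these identities finitely, relative to iteration theories. A single interchange inequality is the only law needed to connect the two fixed point operations. It follows that Park's induction and coinduction rules are complete, with or without sum. Validity is NP-complete.

## 1. Introduction

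### Previous results

The main theorem of Ésik [É13, Theorem 3.1] concerns terms built from function variables by composition, sum and the least fixed point operation μ. It says that the same identities hold in

- (context-free) word languages under substitution,
- (regular) tree languages under substitution, and
- (regular) synchronization trees modulo simulation equivalence.

Two letters, or two actions, suffice. These are also the identities of monotone functions on complete lattices. They are finitely based relative to iteration theories and follow from Park induction [É00, É13]. Without sum, completeness of Park induction is the theorem of [É97]. The recent framework of Mulder, Pous and Wagemaker [MPW] adds hypotheses, for least fixed points and join-preserving operations.

Terms containing both μ and the greatest fixed point operation ν were studied by Niwiński [N], and their connection with parity automata and games is classical [EJ, AN]. The completeness theorems I know for such terms use more structure or have no function variables:

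- The modal and monotone μ-calculi [W00, ESV] have all Boolean connectives. They also yield decidability and the finite model property over power-set lattices.
- Free μ-lattices [S] and the algebra of parity games [Pi] have meets and joins, but no function variables.
- Das and De [DD] axiomatize ω-regular languages, with letters acting as lattice homomorphisms. They show that induction and coinduction, with the natural lattice and letter axioms, are incomplete in that setting.

Fair simulation is due to Henzinger, Kupferman and Rajamani [HKR]. Deciding it between parity automata is NP-complete [Pr, CHP].

### What is new

Theorem 1 extends Ésik's coincidence theorem, and both of its axiomatizations, from μ to any alternation of μ and ν. Ésik's theorem corresponds to the ν-free case (Section 6). To my knowledge the extended coincidence theorem is new, and the two completeness results are new even for terms without sum. The main steps are Lemmas 4 and 5, which manipulate alternating fixed points without meets, complements or induction rules.

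Theorem 2 determines the complexity. Section 8 shows that finite words and trees no longer suffice once ν is present, and that Ésik's two letters cannot be reduced to one.

## 2. Definitions and results

### Terms and language models

Terms are given by

$$t ::= x \mid \sigma(t_1,\dots,t_k) \mid t+t \mid \mu x.t \mid \nu x.t,$$

where σ ranges over function symbols of rank $k\ge0$. Put $0=\mu x.x$ and $\top=\nu x.x$, and let η stand for μ or ν. The sorted terms of [É13] translate into tuples of such terms by Bekić's identity. It suffices to treat inequalities, since an identity is a pair of them.

In a complete lattice, symbols are interpreted as monotone functions and + as join. We call $s\le t$ **valid** if it holds under every such interpretation.

A set $L$ of words or trees containing variables $x_1,\dots,x_k$ defines a monotone *substitution operation*. The set $L(K_1,\dots,K_k)$ consists of all results of taking a member of $L$ and replacing each occurrence of each $x_i$, independently, by a member of $K_i$. This is the composition used in [É13]. A *countable word* is a labelled, at most countable linear order, up to isomorphism.

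### Processes

A **process** has finitely many states, one of which is the root. Each state either is a *⊤-state* or has a finite set of *atoms*. An atom is a variable $y$ or an expression $\sigma(u_1^{i_1},\dots,u_k^{i_k})$, where the $u_j$ are states and the $i_j$ are positive integers called *priorities*. Its *head* is $y$ or σ. An infinite sequence of priorities is *even* or *odd* according to the largest value that occurs infinitely often.

The **fair simulation game** for processes $P,P'$ starts at the pair of roots. At a pair $(u,v)$:

1. If $v$ is a ⊤-state, Duplicator wins. Otherwise, if $u$ is a ⊤-state, Spoiler wins.
2. Otherwise Spoiler picks an atom of $u$, and Duplicator picks an atom of $v$ with the same head.
3. Spoiler picks an argument position $j$, and play moves to the pair of $j$-th arguments. Their two priorities are recorded.

A player who cannot move loses. Duplicator wins an infinite play if its priority sequence in $P$ is odd or its priority sequence in $P'$ is even. Write $P\preceq P'$ if she has a winning strategy.

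The process $P(t)$ of a term is defined as follows.

- $P(y)$ has one state, with the single atom $y$.
- $P(\sigma(t_1,\dots,t_k))$ is the disjoint union of the $P(t_j)$ and a new root. The new root has the single atom $\sigma(r_1^1,\dots,r_k^1)$, where $r_j$ is the root of $P(t_j)$.
- $P(t_1+t_2)$ is the disjoint union of $P(t_1)$, $P(t_2)$ and a new root. The new root is a ⊤-state if either old root is. Otherwise it has the atoms of both old roots.
- For $P(\eta x.t)$, let $r$ be the root of $P(t)$. If $r$ is a ⊤-state, or if $\eta=\nu$ and $x$ is an atom of $r$, take a single ⊤-state. Otherwise let $d$ be the least positive integer above all priorities of $P(t)$ that is odd for μ and even for ν. Let $R$ consist of the atoms of $r$ other than $x$, with all priorities changed to $d$. In every state of $P(t)$, replace the atom $x$, if present, by the atoms in $R$.

### Axioms

We write a morphism $n\to m$ of a Lawvere theory as an $n$-tuple of expressions in $m$ variables, and composition as substitution. A fixed point operator sends an $n$-tuple $f(X)$, where $X$ is an $n$-tuple of variables, to an $n$-tuple $\eta X.f$. Further free variables, called parameters, are allowed everywhere.

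The operator is an **iteration operator** if it satisfies all identities that hold for least fixed points of monotone functions on complete lattices. These are the identities of iteration theories, axiomatized in [BÉ]. Apart from Bekić's identity, we use the following.

- **(P)** Substitution for parameters commutes with η.
- **(F)** $\eta X.f(X)=f(\eta X.f(X))$.
- **(R)** $\eta X.f(g(X))=f(\eta Z.g(f(Z)))$.
- **(D)** $\eta X.\eta Y.f(X,Y)=\eta X.f(X,X)$.
- **(C)** Let $\pi:V\to U$ be a map of finite sets. Suppose that
$$f_v(X)=H_{\pi v}(X_{\delta(v,1)},X_{\delta(v,2)},\dots),\qquad g_u(Y)=H_u(Y_{\delta'(u,1)},Y_{\delta'(u,2)},\dots),$$
where $\pi\delta(v,i)=\delta'(\pi v,i)$ for all $v,i$. Then $(\eta X.f)_v=(\eta Y.g)_{\pi v}$.

Identity (C) holds for least fixed points because it holds at every transfinite approximation stage.

An *ordered theory* has partially ordered hom-sets, with tuples ordered componentwise and composition monotone. A **bi-iteration theory** is an ordered theory with two iteration operators μ and ν such that:

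- **(A1)** $f\le g$ implies $\eta X.f\le\eta X.g$.
- **(A2)** $\mu x.x\le y\le\nu x.x$.
- **(A3)** $\mu X.\nu Y.f(X,Y)\le\nu Y.\mu X.f(X,Y)$, where $X$, $Y$ and $f$ are pairs.

A bi-iteration theory **with sum** also has a binary operation + such that:

- **(A4)** $x\le x+y$, $\ y\le x+y$ and $x+x\le x$.
- **(A5)** $\mu x.(x+y)=y$.

By (A4), sum is binary join. With sum, the order is therefore definable and all the axioms can be written as identities. For example, (A1) becomes $\eta X.f\le\eta X.(f+g)$.

A **Park theory** here means an ordered theory with two operators satisfying (P), (F) and the rules

$$f(g)\le g\ \Rightarrow\ \mu X.f\le g,\qquad\qquad g\le f(g)\ \Rightarrow\ g\le\nu X.f.$$

A Park theory with sum also satisfies (A4).

### Results

**Theorem 1.** For terms $s,t$ the following are equivalent.

1. $s\le t$ is valid.
2. $s\le t$ holds in all finite power-set lattices.
3. $s\le t$ holds in the lattice of sets of finite and infinite trees over one binary and one nullary letter, whenever symbols and variables are interpreted by finite sets of finite trees.
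4. $s\le t$ holds in the lattice of sets of countable words over two letters, whenever symbols and variables are interpreted by sets of finite words.
5. $P(s)\preceq P(t)$.
6. $P(s\theta)\preceq P(t\theta)$ for every substitution θ that replaces the function symbols by terms over two unary symbols.
7. $s\le t$ holds in every bi-iteration theory with sum.
8. $s\le t$ holds in every Park theory with sum.

If $s$ and $t$ contain no +, the words "with sum" may be deleted from (7) and (8).

Because of (1), conditions (3) and (4) are unchanged if we allow larger alphabets or arbitrary languages.

**Theorem 2.** Validity of $s\le t$ is NP-complete. For terms without + it is decidable in polynomial time.

### Results used without proof

- **(K1)** In an ordered theory, an operator satisfying (P), (F) and the rule $f(g)\le g\Rightarrow\mu X.f\le g$ is an iteration operator [É97].
- **(K2)** In a game on a finite graph with a Rabin winning condition, either the Rabin player has a positional winning strategy or the opponent has a finite-memory winning strategy (see [Z]). Duplicator's condition is a disjunction of two parity conditions, so it is a Rabin condition.
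- **(K3)** Consider a finite parity game with priorities $1,\dots,d$, in whose rounds Eve and then Adam move. Let $F(X^1,\dots,X^d)$ be the set of positions from which Eve can ensure that the round either ends in her victory or, for some $i$, has priority $i$ and ends in $X^i$. Her winning region is $\eta_dX^d\cdots\eta_1X^1.F$ [EJ, W02, AN].

Here and below, $\eta_i$ is μ for odd $i$ and ν for even $i$.

## 3. Nested fixed points

**Lemma 3.** Every Park theory (with sum) is a bi-iteration theory (with sum).

*Proof.* Apply (K1) to μ, and to ν with the order reversed. Axioms (A1), (A2) and (A5) follow directly from (F) and the two rules.

For (A3), which is a classical inequality (see [AN]), put $a=\mu X.\nu Y.f(X,Y)$. Then $a=\nu Y.f(a,Y)$, so $f(a,a)=a$. Hence $c:=\mu X.f(X,a)\le a$, and therefore $e:=\nu Y.f(c,Y)\le a$. Now $e=f(c,e)\le f(c,a)=c$. Induction gives $a\le c=\mu X.f(X,a)$, and coinduction gives $a\le\nu Y.\mu X.f(X,Y)$. ∎

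For the rest of this section, fix a bi-iteration theory. No sum is needed.

A **system** $S$ has a finite vertex set $V$. Each vertex $v$ has outgoing edges $(v,1),\dots,(v,k_v)$ and a label $H_v(z_1,\dots,z_{k_v})$, which is an operation of the theory, possibly with parameters. Each edge $e$ has a target $\delta(e)\in V$ and a priority $p(e)\ge1$. For $d$ at least the largest priority, and $V$-tuples of variables $X^1,\dots,X^d$, put

$$F^S_v=H_v\big(X^{p(v,1)}_{\delta(v,1)},\dots,X^{p(v,k_v)}_{\delta(v,k_v)}\big),\qquad [S]=\eta_dX^d\cdots\eta_1X^1.F^S .$$

By (F), the *solution* $[S]$ does not depend on $d$. Applying (F) and (P) to each binder in turn gives

$$[S]=F^S([S],\dots,[S]).\tag{3.1}$$

A **covering** $\pi:S\to S'$ is a map on vertices such that $v$ and $\pi v$ have the same out-degree and label, $p'(\pi v,i)=p(v,i)$, and $\delta'(\pi v,i)=\pi\delta(v,i)$. It need not be surjective. For example, the inclusion of a subsystem closed under successors is a covering.

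**Lemma 4 (coverings).** If $\pi:S\to S'$ is a covering, then $[S]_v=[S']_{\pi v}$ for all $v$.

*Proof.* We use induction on a common bound $d$ for the priorities. If $d=0$, there are no edges and the claim is immediate.

Let $d>0$. For a system $M$ with priorities at most $d$, put

$$\Phi^M(X)=\eta_{d-1}X^{d-1}\cdots\eta_1X^1.F^M(X^1,\dots,X^{d-1},X).$$

This is the solution of the system obtained from $M$ by deleting the edges of priority $d$ and putting the corresponding components of $X$ into the labels as parameters. If $\gamma:M\to M'$ is a covering, it remains a covering of these smaller systems when the parameters of the first are replaced by $X\circ\gamma$. By (P) and the induction hypothesis,

$$\Phi^M_w(X\circ\gamma)=\Phi^{M'}_{\gamma w}(X).\tag{3.2}$$

To apply (C), we must express all the $\Phi^S_v$ with $\pi v=u$, and also $\Phi^{S'}_u$, as instances of one operation.

Write $V_u=\pi^{-1}(u)$. For each vertex $u$ of $S'$, define a finite system $M_u$. Its vertices are the pairs $(u',g)$, where $u'$ is a vertex of $S'$ and $g:V_u\to V_{u'}$ is a function. The vertex $(u',g)$ has the label and edge priorities of $u'$. Its $i$-th edge leads to

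$$\big(\delta'(u',i),\ v\mapsto\delta(g(v),i)\big).$$

The projection $\mathrm{pr}(u',g)=u'$ is a covering $M_u\to S'$. For each $v\in V_u$, the evaluation $\mathrm{ev}_v(u',g)=g(v)$ is a covering $M_u\to S$. Moreover $\pi\circ\mathrm{ev}_v=\mathrm{pr}$.

Put $K_u=\Phi^{M_u}_{(u,\mathrm{id})}$. By (3.2),

$$\Phi^S_v(X)=K_{\pi v}(X\circ\mathrm{ev}_v),\qquad \Phi^{S'}_u(Y)=K_u(Y\circ\mathrm{pr}).$$

Identity (C) for $\eta_d$ now gives the claim. ∎

**Lemma 5 (changing priorities).** Let $S$ and $S'$ differ only in their priorities. If every infinite path that is even in $S$ is even in $S'$, then $[S]\le[S']$.

*Proof.* **Step 1: consequences of (A3).** For a scalar operation $g$, apply (A3) to $f(X,Y)=(g(Y_2),X_1)$. By (R) and (F), its left side is $\mu X.(g(X_1),X_1)$ and its right side is $\nu Y.(g(Y_2),g(Y_2))$. By (R) and (F) again, their first components are $\mu z.g(z)$ and $\nu z.g(z)$. So $\mu z.g\le\nu z.g$.

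Now let $\Psi,X,Y$ be $V$-tuples and let $w,w'\in V$. By (R), $\eta X.\Psi(X_w)=\Psi(\eta z.\Psi_w(z))$. Hence

$$\mu X.\Psi(X_w)\le\nu X.\Psi(X_w).\tag{3.3}$$

We also have

$$\mu X.\nu Y.\Psi(X_w,Y_{w'})\le\nu Y.\mu X.\Psi(X_w,Y_{w'}).\tag{3.4}$$

To see this, put $\rho Z=(Z_w,Z_{w'})$ and write the body as $\Psi'(\rho X,\rho Y)$. Applying (R) and (F) to both binders turns the two sides into $\Psi'(a,a)$ and $\Psi'(b,b)$, where

$$a=\mu x.\nu y.\rho\Psi'(x,y),\qquad b=\nu y.\mu x.\rho\Psi'(x,y).$$

Here $x,y$ are pairs, so $a\le b$ by (A3).

**Step 2: one binder for each edge.** Give each edge $e$ its own $V$-tuple of variables $X^e$, and put

$$B_v=H_v\big(X^{(v,1)}_{\delta(v,1)},\dots,X^{(v,k_v)}_{\delta(v,k_v)}\big).$$

Only one component of each $X^e$ occurs in $B$.

A *prefix* Π is a list that binds every $X^e$ once, by μ or ν. List the edges in nonincreasing order of priority, binding $X^e$ by $\eta_{p(e)}$. By (D), the resulting prefix satisfies $\Pi.B=[S]$. Conversely, every prefix arises in this way from some assignment of distinct priorities. A path is even exactly when, among the edges it uses infinitely often, the outermost in Π is bound by ν.

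Write $\Pi-e$ for Π with the binder of $X^e$ removed. Adjacent binders of the same kind commute, by (D). Using this fact, (3.3), (3.4) and (A1), we can move one binder to the front and obtain

$$\mu X^e.(\Pi-e).B\ \le\ \Pi.B\ \le\ \nu X^e.(\Pi-e).B.\tag{3.5}$$

**Step 3: induction on the number of edges.** Let Π and Π′ be prefixes for $S$ and $S'$, and fix a vertex $v$. We prove the inequality at $v$. By Lemma 4, we may assume that all vertices are reachable from $v$. If there are no edges, there is nothing to prove.

Deleting an edge $e$ and treating $X^e$ as a tuple of parameters preserves the hypothesis on paths. So, by induction,

$$(\Pi-e).B\le(\Pi'-e).B\quad\text{for every edge }e.\tag{3.6}$$

If Π begins with $\mu X^e$, then (3.6) and (3.5) give $\Pi.B\le\mu X^e.(\Pi'-e).B\le\Pi'.B$.

If Π′ begins with $\nu X^e$, they give $\Pi.B\le\nu X^e.(\Pi-e).B\le\Pi'.B$.

In the remaining case, Π begins with some $\nu X^e$ and Π′ with some $\mu X^{e'}$. No closed walk contains both $e$ and $e'$, because repeating it would give a path even in $S$ and odd in $S'$. So the graph is not strongly connected. Since all vertices are reachable from $v$, some edge $c$ lies on no cycle.

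Let $w=\delta(c)$ and write $(\Pi'-c).B=\Theta(X^c_w)$. The source of $c$ is not reachable from $w$. Apply Lemma 4, in the system with $c$ deleted, to the subsystem reachable from $w$. It shows that $\Theta_w$ equals an expression $k$ not involving $X^c$. By (F), both $\mu X^c.\Theta(X^c_w)$ and $\nu X^c.\Theta(X^c_w)$ have $w$-component $k$, and so both equal $\Theta(k)$. By (3.5) and (3.6),

$$\Pi.B\le\nu X^c.(\Pi'-c).B=\mu X^c.(\Pi'-c).B\le\Pi'.B.\qquad∎$$

## 4. Fair simulation implies derivability

Interpret the function symbols in a bi-iteration theory with sum. A process then becomes a system. A ⊤-state has label ⊤ and no edges. Any other state is labelled by the sum of its atoms, with one edge for each argument of each atom. The empty sum is 0. Write $|P|$ for the root component of $[P]$.

Call a process *thin* if every state has at most one atom. A thin process defines a system even in a theory without sum.

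**Lemma 6.** We have $|P(t)|=t$, and $P(t)$ is computable in polynomial time. If $t$ contains no +, then $P(t)$ is thin and the equality holds without sum.

*Proof.* We use induction on $t$. For variables, function symbols and sums, apply (3.1) at the new root and Lemma 4 to the inclusions of the old processes.

Consider $\eta x.t$. Put $\Phi(x)=[P(t)]$, so that $\Phi_r(x)=t$ at the root $r$. If $r$ is a ⊤-state, then $t=\top$ by (3.1), and $\eta x.t=\top$. If $\eta=\nu$ and $x$ is an atom of $r$, then $x\le t$, so $\nu x.t=\top$ by (A1) and (A2).

Otherwise let $R(X)$ be the sum of the atoms in $R$, with each argument $u^d$ read as $X_u$. By (P) and (R), the solution of the new process is

$$\eta X.\Phi(R(X))=\Phi(a),\qquad\text{where } a=\eta x.R(\Phi(x)).$$

By (3.1), $t$ equals $R(\Phi(x))$ if $x$ is not an atom of $r$, and $x+R(\Phi(x))$ if it is. In the second case $\eta=\mu$, and (D) and (A5) give

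$$\mu x.t=\mu x.\mu z.\big(z+R(\Phi(x))\big)=a.$$

So $a=\eta x.t$ in both cases. By (F), the root component $\Phi_r(a)$ equals $a$.

If no + occurs, every construction step preserves thinness. The second case above then has $R$ empty and $t=x$, and reads $\mu x.x=0$. No sum is used.

For a term of size $n$, there are at most $n$ states and all priorities are $O(n)$. Each non-variable atom is determined by an occurrence of a symbol in the term and one priority. So each state has $O(n^2)$ atoms, and the construction takes polynomial time. ∎

**Proposition 7.** If $P\preceq P'$, then $|P|\le|P'|$ in every bi-iteration theory with sum. For thin processes no sum is needed.

*Proof.* By (K2), Duplicator has a positional winning strategy. Write $\beta(u,v,\alpha)$ for her answer to the atom α at the pair $(u,v)$.

We define a graph on pairs of states with two priority assignments $p$ and $p'$. Start at the pair of roots $o$, and keep only the pairs reachable from it. A pair $(u,v)$ has the label of $u$, and one edge for each argument position $j$ of each atom α of $u$. Let $u_j^{\,i}$ be that argument.

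- If $v$ is not a ⊤-state, let $v_j^{\,i'}$ be the $j$-th argument of $\beta(u,v,\alpha)$. The edge leads to $(u_j,v_j)$, with $p=i$ and $p'=i'$.
- If $v$ is a ⊤-state, the edge leads to $(u_j,v)$, with $p=i$ and $p'=2$.

A reachable pair $(u,v)$ in which $v$ is not a ⊤-state occurs in a play consistent with the strategy. At such a pair, $u$ is not a ⊤-state and all the required answers exist.

Let $G$ and $G'$ be the systems with priorities $p$ and $p'$. The first projection is a covering $G\to P$. Every infinite path either eventually has $p'=2$ throughout or is a tail of a play won by Duplicator. So Lemmas 4 and 5 give

$$|P|=[G]_o\le[G']_o.$$

It remains to compare $G'$ with $P'$. We pad $G'$ until it covers a copy of $P'$; a similar padding is used in [É13, Section 6]. Let $N\ge1$ bound the number of atoms at each state of $P$. Let $P'_N$ be the system obtained by repeating every atom of $P'$ exactly $N$ times. Since sum is idempotent, $F^{P'_N}=F^{P'}$.

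Form a system $E$ from the disjoint union $G'\sqcup P'_N$ by changing each vertex $(u,v)$ of $G'$ as follows.

- If $v$ is a ⊤-state, make $(u,v)$ a ⊤-state.
- Otherwise, for each atom β of $v$, list the atoms of $(u,v)$ that come from those α with $\beta(u,v,\alpha)=\beta$. Extend this list to length $N$ with copies of β, whose edges lead into $P'_N$. Label $(u,v)$ by the sum of all these lists.

By (A2) and (A4), $F^{G'\sqcup P'_N}\le F^E$. The map sending $(u,v)$ to $v$ and fixing the vertices of $P'_N$ is a covering $E\to P'_N$. Lemma 4 and (A1) give

$$[G']_o=[G'\sqcup P'_N]_o\le[E]_o=|P'|.$$

For thin processes take $N=1$. Each component of $F^{G'\sqcup P'_N}\le F^E$ is then an equality or an instance of (A2), so no sum is used. ∎

## 5. Countermodels

A **frame** is a set $Q$ of points with the following data. Each point $q$ has a label $\lambda(q)$, which is a function symbol, a variable or a blank. It also has a finite list of successors $q_1,\dots,q_m$ and a list of argument positions $j_1,\dots,j_m$ of its label. Both lists depend on $q$ and may contain repetitions. They are empty if the label has no arguments.

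A frame gives a monotone interpretation on the power set $\mathcal P(Q)$:

$$\sigma(Z_1,\dots,Z_k)=\{q:\lambda(q)=\sigma,\ q_l\in Z_{j_l}\text{ for all }l\},\qquad y=\{q:\lambda(q)=y\}.$$

For a finite frame and a process $P$, consider this evaluation game on pairs $(u,q)$ of a state and a point. Eve wins if $u$ is a ⊤-state. Otherwise she picks an atom of $u$ with head $\lambda(q)$, and Adam picks $l\in\{1,\dots,m\}$. If the $j_l$-th argument of the atom is $w^i$, play moves to $(w,q_l)$ with priority $i$. A player who cannot move loses, and Eve wins the even infinite plays.

The function $F^P$ is exactly the one-round operator of this game. By (K3), $q\in[P]_u$ if and only if Eve wins from $(u,q)$.

**Proposition 8.** If $P\not\preceq P'$, then some finite frame has a point in $|P|\setminus|P'|$.

*Proof.* By (K2), Spoiler has a finite-memory winning strategy. Let $Q$ consist of the triples $q=(u,v,\kappa)$, with κ a memory state, that occur at the start of a round when he follows it. Let $q_0$ be the initial triple. In none of these triples is $v$ a ⊤-state.

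If $u$ is a ⊤-state, label $q$ blank. Otherwise let α be the atom Spoiler chooses, and let $\lambda(q)$ be its head. List the atoms $\beta_1,\dots,\beta_m$ of $v$ with this head. Let $j_l$ be Spoiler's response to $\beta_l$, and let $q_l$ be the resulting triple. If the head has no arguments then $m=0$, because Spoiler's strategy is winning.

In the evaluation game for $P$, starting at the root and $q_0$, let Eve always choose Spoiler's atom α. Play stays in positions $(u,(u,v,\kappa))$, and she never loses a finite play. An infinite play follows a simulation play won by Spoiler, so it is even. Hence $q_0\in|P|$.

In the evaluation game for $P'$, let Adam answer $\beta_l$ by $l$. Play stays in positions $(v,(u,v,\kappa))$, and he never loses a finite play. An infinite play again follows a simulation play won by Spoiler, so it is odd. Hence $q_0\notin|P'|$. ∎

We carry this countermodel to the other models by a standard transfer principle.

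**Lemma 9.** Let $h:L\to L'$ be a map between complete lattices with interpreted symbols. Suppose that $h$ preserves all joins and meets and commutes with every symbol. Then $h$ sends the value of any term at a valuation ξ to its value at $h\circ\xi$.

*Proof.* Use induction on the term. If $h\circ f=f'\circ h$, then $h$ sends each transfinite iterate of $f$, from the bottom or from the top, to the corresponding iterate of $f'$. So it preserves both extremal fixed points. ∎

In particular, an inequality that fails in $L'$ at $h\circ\xi$ fails in $L$ at ξ.

**Proposition 10.** If $s\le t$ fails at a point $q_0$ of a finite frame $Q$, then conditions (3), (4) and (6) of Theorem 1 fail.

*Proof.* **Trees.** Let $c$ be the binary letter and $e$ the nullary letter. Choose distinct finite trees $n_q$ for $q\in Q$, and put

$$C_q(z_1,\dots,z_m)=c(n_q,c(z_1,c(z_2,\dots c(z_m,e)\dots))),$$

where $m$ is the length of the successor list of $q$. For $m=0$ this is $c(n_q,e)$. The equations $\tau_q=C_q(\tau_{q_1},\dots,\tau_{q_m})$ determine distinct, possibly infinite, trees $\tau_q$.

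Interpret each symbol or variable σ by the finite set

$$L_\sigma=\{C_q(x_{j_1},\dots,x_{j_m}):\lambda(q)=\sigma\}.$$

The left subtree of $\tau_q$ determines $q$. Therefore $\tau_q\in L_\sigma(K_1,\dots,K_k)$ if and only if $\lambda(q)=\sigma$ and $\tau_{q_l}\in K_{j_l}$ for all $l$. Lemma 9 applies to $h(K)=\{q:\tau_q\in K\}$, so (3) fails.

**Words.** Unfold the frame from $q_0$ into a countable frame $\tilde Q$ that is an ordered tree. Its points are the finite paths from $q_0$, recorded as sequences of successor indices. Each path inherits its label and argument positions from its endpoint. Inverse image under the endpoint map is a map $\mathcal P(Q)\to\mathcal P(\tilde Q)$ satisfying Lemma 9. So $s\le t$ fails at the root of $\tilde Q$.

For each $q\in\tilde Q$ with $m$ children, choose *blocks* $d_{q,0},\dots,d_{q,m}$ of the form $ab^na$ with $n\ge1$. Use a different $n$ for every block.

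Fix $q$. Order the blocks of $q$ and all its descendants so that, for each such point $r$, the blocks belonging to the subtree at its $l$-th child lie between $d_{r,l-1}$ and $d_{r,l}$. Their concatenation is a countable word $w_q$, and

$$w_q=d_{q,0}\,w_{q_1}\,d_{q,1}\cdots w_{q_m}\,d_{q,m}.$$

Interpret each symbol or variable σ by

$$L_\sigma=\{d_{q,0}\,x_{j_1}\,d_{q,1}\cdots x_{j_m}\,d_{q,m}:q\in\tilde Q,\ \lambda(q)=\sigma\}.$$

Every $b$ in $w_q$ lies inside a block. So any interval of $w_q$ spelling $ab^na$ with $n\ge1$ is a block, and each block occurs at most once. Suppose that $w_q=d_{r,0}z_1d_{r,1}\cdots z_{m'}d_{r,m'}$, where $r$ has $m'$ children and the $z_l$ are arbitrary countable words. The first block forces $r=q$. The positions of the other blocks then force $z_l=w_{q_l}$ for all $l$. Thus Lemma 9 applies to $h(K)=\{q:w_q\in K\}$, and (4) fails.

**Two actions.** We use a variant of the encoding in [É13, Section 5]. For each symbol σ of $s$ or $t$, of rank $k$, choose positive integers $n(\sigma,0),\dots,n(\sigma,k)$. Make all these integers distinct, and let $N$ bound them. With $a,b$ unary symbols, put

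$$\theta(\sigma)=a\Big(b^{n(\sigma,0)}a(0)+\sum_{i=1}^k b^{n(\sigma,i)}a(x_i)\Big).$$

Let $L=\mathcal P(Q)$, and let $L_*$ be $L$ with a new least element $*$. On the lattice $L\times L_*^{N+1}$ define

$$a(z;z_0,\dots,z_N)=(g;\ z,*,\dots,*),\qquad b(z;z_0,\dots,z_N)=(\emptyset;\ *,z_0,\dots,z_{N-1}).$$

Here $g$ is the union of the sets $\sigma(z_{n(\sigma,1)},\dots,z_{n(\sigma,k)})$ over those σ for which none of $z_{n(\sigma,0)},\dots,z_{n(\sigma,k)}$ is $*$. Both maps are monotone.

Let $h$ be the projection onto the first factor $L$. In $b^na(\zeta)$, the coordinate $z_n$ is $h(\zeta)$ and every other $z_i$ is $*$. Hence

$$h\big(\theta(\sigma)(\zeta_1,\dots,\zeta_k)\big)=\sigma(h\zeta_1,\dots,h\zeta_k).$$

Since $h$ is surjective, Lemma 9 shows that $s\theta\le t\theta$ is not valid. The monotone functions on a complete lattice form a Park theory with sum. So Lemmas 3 and 6 and Proposition 7 give $P(s\theta)\not\preceq P(t\theta)$. ∎

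## 6. Proof of Theorem 1

Lemma 6 and Proposition 7 give (5)⇒(7), and Lemma 3 gives (7)⇒(8). Monotone functions on a complete lattice form a Park theory with sum, so (8)⇒(1). For terms without +, the same chain works without sum.

Conditions (2), (3) and (4) are special cases of (1). If (5) fails, Lemma 6 and Proposition 8 give a finite frame refuting $s\le t$. Then (2) fails, and (3), (4) and (6) fail by Proposition 10.

Finally, validity is preserved by substitution. Applying (1)⇒(5) to $s\theta$ and $t\theta$ gives (1)⇒(6). ∎

**Corollary 11.** Processes over a ranked set Σ, modulo mutual fair simulation, form the free bi-iteration theory with sum on Σ, and the free Park theory with sum on Σ. In it, μ and ν are the least and greatest fixed points for $\preceq$.

*Proof.* By Propositions 7 and 8, $P\preceq P'$ if and only if $|P|\le|P'|$ is valid. By Bekić's identity every $|P|$ is denoted by a term, and by Lemma 6 every term arises in this way. So processes modulo mutual fair simulation are order-isomorphic to terms modulo validity.

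Terms modulo validity form a Park theory with sum, because Park's rules preserve validity. Freeness is the implication (1)⇒(7), together with Lemma 3. ∎

Condition (6) therefore says that $s\le t$ holds in the theory of processes over two actions.

**The ν-free case.** If $s$ and $t$ contain no ν, their processes have no ⊤-states and only odd priorities. Duplicator wins every infinite play, so $\preceq$ is ordinary simulation.

The proof of (5)⇒(7) then uses only the axioms for μ, since (D) replaces Lemma 5. It therefore applies to the power-set theories of [É13].

In the other direction, Spoiler wins only finite plays, so the frame of Proposition 8 is acyclic. Its unfolding is finite, and both language interpretations in Proposition 10 consist of finite sets of finite objects. Under them, ν-free terms denote regular tree languages and context-free languages. This recovers Ésik's coincidence of language identities with simulation identities.

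## 7. Proof of Theorem 2

**Upper bounds.** Compute $P(s)$ and $P(t)$, and guess a positional strategy for Duplicator. It is winning if and only if it allows no reachable finite loss and no reachable closed walk whose largest first priority is even and whose largest second priority is odd.

To detect such a walk, consider each even $i$ and odd $j$. Keep the reachable moves whose two priorities are at most $i$ and $j$ respectively. Look for a strongly connected component containing a move with first priority $i$ and a move with second priority $j$. This takes polynomial time, so validity is in NP. For terms without +, Duplicator has at most one answer at each turn, and no guess is needed.

**Hardness.** Terms can be much larger than equivalent automata, so we give a direct reduction rather than appeal to [Pr]. It uses the standard clause–literal game (cf. [CHP]).

Take a 3-CNF formula with variables $x_1,\dots,x_n$, and put

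$$p(x_i)=p'(x_i)=2i,\qquad p(\neg x_i)=2i-1,\qquad p'(\neg x_i)=2i+1.$$

Use a ternary symbol $\sigma_C$ for each clause $C=(\ell_1,\ell_2,\ell_3)$. With $\Pi=\eta_{2n+1}z_{2n+1}\cdots\eta_1z_1$, let

$$s=\Pi.\sum_C\sigma_C(z_{p(\ell_1)},z_{p(\ell_2)},z_{p(\ell_3)}),$$

$$t=\Pi.\sum_C\Big(\sigma_C(z_{p'(\ell_1)},\top,\top)+\sigma_C(\top,z_{p'(\ell_2)},\top)+\sigma_C(\top,\top,z_{p'(\ell_3)})\Big).$$

Read $z_i$ as an edge of priority $i$ back to the root. Then $s$ is the value of a one-state process. By Bekić's identity, $t$ is the value of a process with a root and one ⊤-state. By Propositions 7 and 8, $s\le t$ is valid exactly when Duplicator wins the game between these processes.

In each round, Spoiler picks a clause and Duplicator picks one of its literals ℓ. Spoiler must follow that argument or lose at once. The round then has priorities $p(\ell)$ and $p'(\ell)$.

Suppose the formula is satisfiable, and let Duplicator choose only literals true in a fixed satisfying assignment. In an infinite play, let $i$ be the largest variable index chosen infinitely often. If $x_i$ is true, the largest recurring second priority is $2i$, which is even. If $x_i$ is false, the largest recurring first priority is $2i-1$, which is odd. She wins in both cases.

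Conversely, a positional winning strategy selects one literal from each clause. If it selected both $x_i$ and $\neg x_i$, Spoiler could alternate between the two clauses. The largest recurring priorities would be $2i$ and $2i+1$, and he would win. So the selected literals are consistent, and the formula is satisfiable. ∎

## 8. Two limits on the language models

**Finite words and trees do not suffice with ν.** Consider

$$\nu x.(f(x)+g(x))\ \le\ \mu y.\big(\nu x.f(x+y)+\nu x.g(x+y)\big).$$

It fails in the two-point frame that is a cycle with labels $f$ and $g$. There the left side is the whole frame and the right side is empty.

It holds, however, for substitution operations on sets of finite words or finite trees. Let $N$ and $Y$ be its left and right sides. We show by induction on size that every $w\in N$ lies in $Y$. By symmetry, assume $w\in f(N)$. Each member of $N$ substituted to obtain $w$ is either $w$ itself or smaller. So $w\in f(\{w\}\cup Y)$. Coinduction gives $w\in\nu x.f(x+Y)\subseteq Y$.

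**One letter does not suffice in Ésik's theorem.** With $c$ nullary, consider

$$f(g(c))\ \le\ f(g(0))+g\big(c+f(c+g(c))\big).$$

It is not valid, since Spoiler wins by playing $f$, $g$, $c$.

It holds for languages of finite words over one letter. A word $w\in f(g(c))$ is obtained by filling the variables of a word of $f$ with words from $g(c)$. If all these lie in $g(0)$, then $w\in f(g(0))$. Otherwise one of them, say $v$, comes from a word of $g$ with a variable occurrence filled by some $u\in c$.

Replace that occurrence of $v$ in $w$ by $u$, obtaining $w'\in f(c+g(c))$. Then replace that occurrence of $u$ in $v$ by $w'$. The result lies in $g(c+f(c+g(c)))$ and has the same length as $w$. Over one letter, it equals $w$.

## References

- [AN] A. Arnold, D. Niwiński. *Rudiments of μ-calculus.* North-Holland, 2001.
- [BÉ] S. L. Bloom, Z. Ésik. *Iteration Theories.* Springer, 1993.
- [CHP] K. Chatterjee, T. A. Henzinger, N. Piterman. Generalized parity games. FoSSaCS 2007.
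- [DD] A. Das, A. De. An algebraic theory of ω-regular languages, via μν-expressions. arXiv:2505.10303.
- [EJ] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
- [ESV] S. Enqvist, F. Seifan, Y. Venema. Completeness for μ-calculi: a coalgebraic approach. *Ann. Pure Appl. Logic* 170 (2019).
- [É97] Z. Ésik. Completeness of Park induction. *Theoret. Comput. Sci.* 177 (1997), 217–283.
- [É00] Z. Ésik. Axiomatizing the least fixed point operation and binary supremum. CSL 2000.
- [É13] Z. Ésik. A connection between concurrency and language theory. arXiv:1303.0044.
- [HKR] T. A. Henzinger, O. Kupferman, S. K. Rajamani. Fair simulation. *Inform. and Comput.* 173 (2002).
- [MPW] L. Mulder, D. Pous, J. Wagemaker. Continuous algebras with hypotheses. CONCUR 2026; arXiv:2605.18450.
- [N] D. Niwiński. Equational μ-calculus. In *Computation Theory*, LNCS 208, 1985.
- [Pi] R. Piedeleu. The algebra of parity games. arXiv:2501.18499.
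- [Pr] Prakash. Checking history-determinism is NP-hard for parity automata. FoSSaCS 2024; arXiv:2310.13498.
- [S] L. Santocanale. Free μ-lattices. *J. Pure Appl. Algebra* 168 (2002).
- [W00] I. Walukiewicz. Completeness of Kozen's axiomatisation of the propositional μ-calculus. *Inform. and Comput.* 157 (2000).
- [W02] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theoret. Comput. Sci.* 275 (2002).
- [Z] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoret. Comput. Sci.* 200 (1998).
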